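# Stable twisted spatiotemporal solitons in quadratic waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the stability of spatiotemporal solitons made of any number of pulses in a weakly coupled array of quadratically nonlinear waveguides. The number of growing modes is given by an exact formula. Odd solitons are nonlinearly stable in an explicit range of mismatches. Even solitons, and twisted solitons on adjacent waveguides, are unstable for every mismatch, dispersion ratio and coupling ratio. Twisted solitons with empty waveguides between the pulses can nevertheless be spectrally stable. The threshold for this is sharp: a single combination α of mismatch and dispersions must exceed 4.

## I. Introduction

Quadratic solitons are mutually trapped waves at a fundamental frequency (FF) and its second harmonic (SH) [1]. In waveguide arrays they have discrete counterparts, which include stable twisted modes [2,3]. Group-velocity dispersion adds a continuous coordinate, and the array can then confine light in both space and time. Such states were predicted [4] and observed [5] in cubic media.

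The quadratic case was studied numerically by Xu, Kartashov, Crasovan, Mihalache and Torner [6], for equal FF and SH couplings and one ratio of dispersions. They found that odd solitons follow the Vakhitov–Kolokolov (VK) criterion and that even and twisted solitons are unstable. They attributed the loss of the stable twisted modes to the time coordinate. Stable out-of-phase or vortex states were later found numerically in other settings, such as an array coupled to a slab without temporal dispersion [7] and two-dimensional cubic arrays [8]. Rigorous weak-coupling classifications are known for lattices without a continuous coordinate [9], including states with empty sites [10]. To our knowledge, there is no such classification for the model of Ref. [6], and no stable multi-pulse soliton of that model has been reported.

In this paper we give the classification and show that stable multi-pulse solitons exist. We consider pulses placed in any finite set of waveguides, with arbitrary signs of the FF field. One pulse gives the *odd* soliton, and two adjacent in-phase pulses give the *even* soliton. Two out-of-phase pulses $d$ sites apart give a *twisted* soliton, with antisymmetric FF and symmetric SH fields. The twisted soliton of Ref. [6] has $d=1$.

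We prove the stability picture of Ref. [6] at weak coupling, and show that for its dispersions and couplings every multi-pulse soliton is unstable. For other parameters the SH coupling can bind the pulses in time while the FF coupling locks their phases. This is impossible for $d=1$, but it occurs already for $d=3$.

## II. Model and Stationary Solutions

The FF and SH envelopes in waveguide $n\in\mathbb Z$ obey [6]

$$
\begin{aligned}
i\partial_\xi u_n&=-c_u(u_{n-1}+u_{n+1})+\tfrac{g_1}{2}\partial_\tau^2u_n-u_n^*v_ne^{-i\beta\xi},\\
i\partial_\xi v_n&=-c_v(v_{n-1}+v_{n+1})+\tfrac{g_2}{2}\partial_\tau^2v_n-u_n^2e^{i\beta\xi}.
\end{aligned}\tag{1}
$$

The couplings $c_{u,v}$ are positive, the dispersions are anomalous ($g_{1,2}<0$), and $\beta$ is the mismatch. The system conserves a Hamiltonian $H$ and the energy $I=\sum_n\int(|u_n|^2+|v_n|^2)\,d\tau$.

We look for solutions $u_n=U_n(\tau)e^{ib_1\xi}$, $v_n=V_n(\tau)e^{ib_2\xi}$ with real even profiles, $b_1>0$ and $b_2=2b_1+\beta>0$. Rescaling $\xi$, $\tau$ and the fields, we set $b_1=1$ and $g_1=-2$, and call the new time $x$. Four parameters remain:

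$$
\sigma=\frac{g_1}{g_2},\qquad \alpha=\frac{g_1b_2}{g_2b_1},\qquad \eta=\frac{g_1c_v}{g_2c_u},\qquad \varepsilon=\frac{c_u}{b_1}.\tag{2}
$$

Weak coupling means small $\varepsilon$, so it includes the high-energy limit $b_1\to\infty$ of any fixed array. With $D_u=1-\partial_x^2$, $D_v=(\alpha-\partial_x^2)/\sigma$ and $(\Delta U)_n=U_{n-1}+U_{n+1}$, the profiles satisfy

$$
(D_u-\varepsilon\Delta)U=UV,\qquad (D_v-\varepsilon\eta\sigma^{-1}\Delta)V=U^2.\tag{3}
$$

An isolated waveguide carries the pulse $(U,V)=(\sigma^{-1/2}p,\,q)$, where

$$
-p''+p=pq,\qquad -q''+\alpha q=p^2.\tag{4}
$$

We use the following known facts [11,12]. For each $\alpha>0$, Eq. (4) has exactly one positive even decaying solution. It is the ground state, it decays exponentially, and $p',q'<0$ for $x>0$. The linearization

$$
\mathcal L=\begin{pmatrix}1-\partial_x^2-q&-p\\-p&\tfrac12(\alpha-\partial_x^2)\end{pmatrix}
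$$

has exactly one negative eigenvalue, and its kernel is spanned by $(p',q')$. In particular, the pulse depends smoothly on $\alpha$.

We need more information on its shape. Put $G_\mu=(\mu-\partial_x^2)^{-1}$ for $\mu>0$. For bounded continuous even functions with $f>0$, write $f\prec F$ if $F/f$ is nondecreasing on $[0,\infty)$. Monotonicity below always refers to this half-line. The first lemma is a classical total-positivity property [13].

**Lemma 1.** *If $f\prec F$, then $G_\mu f\prec G_\mu F$. Moreover, $(G_\mu F/G_\mu f)'>0$ for $x>0$ unless $F/f$ is constant.*

*Proof.* Let $r=\sqrt\mu$, $F_1=\int_0^x F\cosh ry\,dy$ and $F_2=\int_x^\infty Fe^{-ry}dy$, and define $f_1,f_2$ likewise. Then $G_\mu F=(e^{-rx}F_1+F_2\cosh rx)/r$, and

$$
(G_\mu F)'G_\mu f-G_\mu F\,(G_\mu f)'=(F_2f_1-F_1f_2)/r .
$$

Now $F_2/f_2\ge F(x)/f(x)\ge F_1/f_1$, with equality throughout only if $F/f$ is constant. ∎

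Let $\psi=-p'/p$, $M=\int p^2$, $Q=\int q^2$ and $K=\int p^2q$.

**Lemma 2.** *(a) $\psi'>0$. (b) $q/p^2$ is strictly increasing, and $pp'q'\le2qp'^2$. (c) $q\le2$. (d) $\frac34\alpha Q<M<K$.*

*Proof.* (a) From $\psi'=\psi^2-1+q$ we get $(p^2\psi')'=p^2q'$. Hence $p^2\psi'=-\int_x^\infty p^2q'>0$.

(b) The function $(p^2)''/p^2=2\psi^2+2-2q$ is strictly increasing. Apply Lemma 1 with $f=p^2$ and $F=(p^2)''-\alpha p^2$, for which $G_\alpha f=q$ and $G_\alpha F=-p^2$. Thus $q/p^2$ increases, which means $-q'\le2\psi q$ for $x\geq 0$.

(c) Equation (4) has the first integral

$$
p'^2+\tfrac12q'^2=p^2+\tfrac12\alpha q^2-p^2q .
$$

At $x=0$ it gives $p^2(q-1)=\alpha q^2/2$, while $q''(0)\le0$ gives $p^2\ge\alpha q$ there. Hence $q(0)\le2$.

(d) Equation (4) gives $\|p'\|^2+M=K=\|q'\|^2+\alpha Q$. Integrating the first integral then gives $2\|p'\|^2+\|q'\|^2=K/2$. So $K>M>3K/4>3\alpha Q/4$. ∎

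Let $I_0'$ be the derivative of the energy of the isolated pulse with respect to $b_1$, at fixed $\beta$ and $g_{1,2}$. The VK condition is $I_0'>0$. It is known to fail near cutoff at negative mismatch [14].

**Proposition 1.** *For any dispersions, $I_0'>0$ whenever $b_2\ge b_1/4$, that is, $\beta\ge-7b_1/4$.*

*Proof.* Replace the first equation in (4) by $-p''+\kappa p=pq$, and let $(f,h)=\partial_\kappa(p,q)$ at $\kappa=1$. For $t\ge0$ add a multiple of the scaling mode:

$$
\varphi_t=\frac{f+t(2p+xp')}{p},\qquad h_t=h+t(2q+xq').
$$

Differentiating the equations gives

$$
-(p^2\varphi_t')'=p^2q\left[\frac{h_t}{q}-\frac{1+2t}{q}\right],\qquad
h_t=2G_\alpha\!\left[p^2\Big(\varphi_t-t\alpha\frac{q}{p^2}\Big)\right].\tag{5}
$$

Suppose that $\varphi_t$ is nonincreasing. By Lemmas 1 and 2(b), so is $h_t/q$. The first bracket in (5) is then strictly decreasing. Its integral against $p^2q$ over $(0,\infty)$ vanishes, because $p^2\varphi_t'$ vanishes at both ends. Therefore $\varphi_t'<0$ for $x>0$, and $\varphi_t''(0)<0$.

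Now $\varphi_t'=(\rho-t)(\psi+x\psi')$, where $\rho=\varphi_0'/(\psi+x\psi')$ is continuous on $[0,\infty)$ by Lemma 2(a). Since $p^2\varphi_0'=\int_x^\infty p^2(h-1)$, we have $\rho<0$ for large $x$. If $\rho$ were positive somewhere, choosing $t=\max\rho$ would contradict the strict inequalities just proved. Hence $\varphi_0$, and with it $h/q$, is nonincreasing.

Integrating (5) at $t=0$ gives $\int p^2h=M$. Chebyshev's inequality for $h/q$ and $q/p^2$, with weight $p^2q$, gives $K\int qh\le MQ$. Thus

$$
\partial_\kappa Q=2\textstyle\int qh<2Q .
$$

The symmetry of $\mathcal L$ gives $\partial_\alpha M=\frac12\partial_\kappa Q$. Scaling gives $(\partial_\kappa+\alpha\partial_\alpha)(M,Q)=\frac32(M,Q)$. Varying $b_1$ moves $(\kappa,\alpha)$ in the direction $(1,2\sigma)$, so

$$
\sigma I_0'=(\partial_\kappa+2\sigma\partial_\alpha)(M+\sigma Q)
=\frac32M+\frac{3\sigma^2}{\alpha}Q-\frac{(\alpha-2\sigma)^2}{2\alpha}\partial_\kappa Q .
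$$

With $\theta=\sigma/\alpha=b_1/b_2$, Lemma 2(d) yields $\sigma I_0'>\alpha Q(\frac18+4\theta-\theta^2)$. This is positive for $0<\theta\le4$. ∎

The solitons of the array are obtained by continuation from the uncoupled limit [15]. Choose sites $n_1<\dots<n_N$ and signs $s_j=\pm1$. At $\varepsilon=0$, place $(s_j\sigma^{-1/2}p,q)$ at site $n_j$ and zero elsewhere. The linearization of (3) is block diagonal and invertible on even functions. The implicit function theorem therefore gives a locally unique branch of real even solutions in $\ell^2(\mathbb Z;H^2(\mathbb R)^2)$, within $O(\varepsilon)$ of this configuration. We call it an $N$-pulse soliton, and call each pair of consecutive pulses a *bond*.

## III. Stability Analysis

Write $u_n=(U_n+f_n)e^{ib_1\xi}$, $v_n=(V_n+\sqrt2h_n)e^{ib_2\xi}$ and $(f,h)=y+iz$. To first order,

$$
\partial_\xi y=L_-z,\quad \partial_\xi z=-L_+y,\qquad
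L_\pm=\begin{pmatrix}D_u-\varepsilon\Delta\mp V&-\sqrt2U\\-\sqrt2U&D_v-\varepsilon\eta\sigma^{-1}\Delta\end{pmatrix}.\tag{6}
$$

The soliton is *spectrally stable* if the spectrum of (6) is purely imaginary. The potentials are relatively compact, so any spectrum off the imaginary axis consists of eigenvalues $\lambda$. Phase and time invariance give the zero modes

$$
Z_-=(U,\sqrt2V)\in\ker L_-,\qquad Z_+=(U',V'/\sqrt2)\in\ker L_+ .
$$

For a bond of length $d$, put $m=d-1$ and define the positive numbers

$$
F_d=\langle p,G_1^mp\rangle,\quad \tilde F_d=\langle p',G_1^mp'\rangle,\quad
S_d=\langle q,G_\alpha^mq\rangle,\quad \tilde S_d=\langle q',G_\alpha^mq'\rangle .
$$

Bond $j$ has $d=n_{j+1}-n_j$ and relative sign $s=s_js_{j+1}$. Its phase and timing coefficients are

$$
P_j=sF_d+2\eta^dS_d,\qquad T_j=s\tilde F_d+\tfrac12\eta^d\tilde S_d .\tag{7}
$$

**Theorem 1.** *Fix the sites, the signs and $(\sigma,\alpha,\eta)$. The following holds for all sufficiently small $\varepsilon>0$.*

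*(a) If some $P_j>0$ or some $T_j<0$, then (6) has a positive eigenvalue.*

*(b) If $I_0'$ and all $P_j,T_j$ are nonzero, the spectrum lies on the real and imaginary axes. The number of independent exponentially growing modes is*

$$
\#\{j:T_j<0\}+\begin{cases}\#\{j:P_j>0\},&I_0'>0,\\ N+\#\{j:P_j<0\},&I_0'<0.\end{cases}\tag{8}
$$

*The bound on $\varepsilon$ is locally uniform in $(\sigma,\alpha,\eta)$ where these hypotheses hold.*

The proof combines a tail-to-tail expansion, in the spirit of Refs. [9,10], with an eigenvalue count of the type developed in Ref. [16]. We denote the number of negative eigenvalues of an operator $X$ by $\mathrm n(X)$.

*Proof. Step 1: the uncoupled operators.* Perturbations even and odd in $x$ decouple. On one occupied waveguide, $L_+$ is congruent to $\mathcal L$. Take $s_j=1$, which amounts to changing the sign of the first component if necessary. The off-diagonal entries of $L_\pm$ are then negative, so the Perron–Frobenius theorem applies. It shows that $L_-\ge0$ with kernel spanned by $Z_-$. Applied on the half-line, it shows that $L_+\ge0$ on odd functions, with kernel spanned by $Z_+$.

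The empty waveguides give positive definite blocks. Hence, for small $\varepsilon$, $L_-^{\rm odd}$ is positive definite and $L_+^{\rm even}$ is invertible with $\mathrm n(L_+^{\rm even})=N$.

*Step 2: the small eigenvalues.* Let $(L,Z)$ be either $(L_-^{\rm even},Z_-)$ or $(L_+^{\rm odd},Z_+)$. Write $L=\Lambda-\mathcal K$, where $\Lambda$ is the on-site part and $\mathcal K=\varepsilon\,\mathrm{diag}(1,\eta/\sigma)\Delta$.

Let $e_j$ be the restriction of the exact zero mode $Z$ to site $n_j$, and let $\Pi$ project onto the orthogonal complement of $e_1,\dots,e_N$. By Step 1, $\Pi\Lambda\Pi$ and $\Pi L\Pi$ are uniformly positive on the range of $\Pi$. So $L$ has the same negative index and nullity as the symmetric matrix

$$
\mathcal M_{ij}=\langle e_i,Le_j\rangle-\langle\Pi Le_i,(\Pi L\Pi)^{-1}\Pi Le_j\rangle .
$$

Since $Z=\sum_je_j+\Pi Z$ and $LZ=0$, the rows of $\mathcal M$ sum to zero. Therefore

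$$
a^{T}\mathcal Ma=\sum_{i<j}w_{ij}(a_i-a_j)^2,\qquad w_{ij}=-\mathcal M_{ij}.
$$

Expand $(\Pi L\Pi)^{-1}=\sum_{k\ge0}R(\mathcal KR)^k$, where $R=\Pi(\Pi\Lambda\Pi)^{-1}\Pi$. The operators $R$ and $\Lambda$ act within each site, and $\Lambda e_j=O(\varepsilon)$. A term linking $n_i$ to $n_j$ needs at least $\ell=|n_i-n_j|$ factors $\mathcal K$. Thus

$$
w_{ij}=\langle e_i,\mathcal K(R\mathcal K)^{\ell-1}e_j\rangle+O(\varepsilon^{\ell+1}).
$$

For consecutive pulses the leading term crosses only empty sites, where $R=\mathrm{diag}(G_1,\sigma G_\alpha)+O(\varepsilon)$. Writing $d_j=n_{j+1}-n_j$, we obtain

$$
w_{j,j+1}=\sigma^{-1}\varepsilon^{d_j}\,[C_j+O(\varepsilon)],
$$

with $C_j=P_j$ for $L_-^{\rm even}$ and $C_j=T_j$ for $L_+^{\rm odd}$.

Set $t_j=\varepsilon^{d_j/2}(a_{j+1}-a_j)$. For $j\ge i+2$ we have $w_{ij}=O(\varepsilon^{d_i+\dots+d_{j-1}})$, so $w_{ij}(a_i-a_j)^2=O(\varepsilon)|t|^2$. Hence

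$$
\sigma\,a^T\mathcal Ma=\sum_jC_jt_j^2+O(\varepsilon)|t|^2 .\tag{9}
$$

If no $C_j$ vanishes, then $\mathrm n(L)=\#\{j:C_j<0\}$ and $\dim\ker L=1$.

*Step 3: counting growing modes.* For $\lambda\ne0$ the eigenvalue problem is equivalent to

$$
X\zeta=\nu Y^{-1}\zeta,\qquad \nu=-\lambda^2 .
$$

Here $(X,Y)=(L_-,L_+)$ on even functions and $(X,Y)=(L_+,L_-)$ on odd functions.

Suppose that $A=X-\mu Y^{-1}$ is positive definite for some real $\mu\neq0$. The problem then says that $\gamma=1/(\nu-\mu)$ is an eigenvalue of the bounded self-adjoint operator $B=A^{-1/2}Y^{-1}A^{-1/2}$. In particular, $\nu$ is real. Moreover, $\mathrm n(B)=\mathrm n(Y)$, and $X=A^{1/2}(1+\mu B)A^{1/2}$ as a quadratic form.

For $\mu>0$, the condition $\nu<0$ means $-1/\mu<\gamma<0$. For $\mu<0$, it means $\gamma<0$ or $\gamma>1/|\mu|$. The number of negative $\nu$ is therefore

$$
\mathrm n(Y)-\mathrm n(X)-\dim\ker X\quad(\mu>0),\qquad \mathrm n(Y)+\mathrm n(X)\quad(\mu<0).\tag{10}
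$$

It suffices to find $\mu$ at $\varepsilon=0$, since $A$ changes by $O(\varepsilon)$ in norm. On odd functions any $\mu<0$ works, and (10) gives $\mathrm n(L_+^{\rm odd})$ growing modes.

On even functions, differentiating the isolated pulse with respect to $b_1$ gives $\langle Z_-,L_+^{-1}Z_-\rangle=-I_0'/2$. Take $\zeta=tZ_-+\zeta_\perp$ on an occupied site, with $\zeta_\perp\perp Z_-$. For some constants $c,C>0$,

$$
\langle\zeta,A\zeta\rangle\ge c\|\zeta_\perp\|^2+\tfrac12\mu I_0't^2-C|\mu|\left(|t|\,\|\zeta_\perp\|+\|\zeta_\perp\|^2\right).
$$

So any sufficiently small $\mu$ with the sign of $I_0'$ works. Equations (9) and (10) now give (8).

*Step 4: part (a).* If some $T_j<0$, then (9) gives $\mathrm n(L_+^{\rm odd})\ge1$, so there is an odd growing mode.

If some $P_j>0$, then (9) shows that $L_-^{\rm even}$ has at most $N-1$ nonpositive eigenvalues. Consider the $N$th min–max value of $L_--\nu L_+^{-1}$ on even functions. It is continuous in $\nu$ and positive at $\nu=0$. It is negative for large negative $\nu$, as one sees by testing on the negative subspace of $L_+$. Hence it vanishes at some $\nu<0$. There it is an eigenvalue, because $L_+^{-1}$ is nonnegative up to finite rank and the essential spectrum stays positive. This gives $\lambda=\sqrt{-\nu}>0$.

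All constants above are locally uniform in the parameters. ∎

For $N=1$ and $I_0'>0$, the proof shows that $\mathrm n(L_+)=1$, that $L_-\ge0$, and that the kernels are spanned by $Z_\pm$. It also gives $\langle Z_-,L_+^{-1}Z_-\rangle<0$. These conditions make the Hessian of $H+b_1I$ coercive at fixed energy, modulo phase and time shifts. This is the standard sufficient condition for orbital stability in the energy space [17]. By Proposition 1, *weakly coupled odd solitons are nonlinearly stable for all $\beta\ge-7b_1/4$.* They are unstable when $I_0'<0$.

We turn to solitons with several pulses. An in-phase bond has $P_j>0$, so the even soliton is always unstable. An out-of-phase bond has $T_j>0$ exactly when $\eta>\eta_-$, and $P_j<0$ exactly when $\eta<\eta_+$, where

$$
\eta_-(d,\alpha)=\big(2\tilde F_d/\tilde S_d\big)^{1/d},\qquad \eta_+(d,\alpha)=\big(F_d/2S_d\big)^{1/d}.
$$

Thus the SH coupling must be strong enough to hold the pulses together in time, yet too weak to unlock their phases. The stability window $\eta_-<\eta<\eta_+$ is open exactly when

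$$
\tilde S_d/S_d>4\tilde F_d/F_d .\tag{11}
$$

If $\eta_+<\eta_-$, Theorem 1(a) applies for every $\eta$.

**Theorem 2.**

*(a) If $d=1$ or $\alpha\le4$, then $\eta_+<\eta_-$.*

*(b) For all $d$ and $\alpha$, $\eta_->\alpha/6$.*

*(c) If $\alpha>4$, the window is open for all large $d$, and $\eta_\pm\to\alpha$ as $d\to\infty$. Both statements are locally uniform in $\alpha$.*

*(d) For each $d\ge3$ the window is open when $\alpha$ is large enough. For $d=3$ and $\alpha\to\infty$,*

$$
\frac{\eta_-}{\alpha}\to\Big[\tfrac{15}{32}\big(\zeta(2)-\zeta(3)\big)\Big]^{1/3}\approx0.592,\qquad
\frac{\eta_+}{\alpha}\to\Big[\tfrac{3}{32}\big(\zeta(2)+\zeta(3)\big)\Big]^{1/3}\approx0.644,\tag{12}
$$

*where $\zeta(\cdot)$ is the Riemann zeta function.*

*Proof.* (a) We compare the FF pulse with the SH pulse stretched by a factor of two. Put $\mu=\alpha/4$ and

$$
W_{-1}(x)=\tfrac14p^2(x/2),\qquad W_m=G_\mu W_{m-1},\qquad p_m=G_1^mp .
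$$

Then $W_m(x)=4^m(G_\alpha^mq)(x/2)$ for $m\ge0$. By Lemmas 2(b) and 1, $W_m/W_{m-1}$ is strictly increasing for every $m\ge0$. The logarithmic derivative of $W_{-1}/p$ is $\psi(x)-\psi(x/2)>0$. Hence $W_0/p$ is strictly increasing, for every $\alpha$.

If $\alpha\le4$, then $p_m\prec W_m$ for all $m$. Indeed,

$$
W_{m+1}=G_1\big[W_m+(1-\mu)W_{m+1}\big].
$$

If $p_m\prec W_m$, the bracket divided by $p_m$ is nondecreasing, because $1-\mu\ge0$. Lemma 1 then gives $p_{m+1}\prec W_{m+1}$.

Let $\mathcal R(f,g)=\int f'g'\big/\int fg$. This is the mean of $-f''/f$, and also of $-g''/g$, with weight $fg$. Multiplying a weight by an increasing function lowers the mean of a decreasing function. Both $-p''/p=q-1$ and $-W_m''/W_m=W_{m-1}/W_m-\mu$ are strictly decreasing. So whenever $p_m\prec W_m$,

$$
\frac{\tilde F_d}{F_d}=\mathcal R(p,p_m)\ \ge\ \mathcal R(p,W_m)\ >\ \mathcal R(W_0,W_m)=\frac{\tilde S_d}{4S_d}.
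$$

This is the strict reverse of (11). It holds for $m=0$ with any $\alpha$, and for all $m$ when $\alpha\le4$.

(b) Differentiate (4) and multiply the two equations by $p'$ and $q'$. Lemma 2(b,c) gives

$$
\|p''\|^2+\|p'\|^2=\int(qp'^2+pp'q')\le6\|p'\|^2,\qquad
\alpha\|q'\|^2\le2\int pp'q'\le8\|p'\|^2 .
$$

Jensen's inequality in Fourier space yields $\tilde F_d\ge6^{-m}\|p'\|^2$. Also $\tilde S_d\le\alpha^{-m}\|q'\|^2$. Therefore $\eta_-^d\ge\frac32(\alpha/6)^d$.

(c) In Fourier space,

$$
F_d=\frac1{2\pi}\int\frac{|\hat p|^2\,dk}{(1+k^2)^m},\qquad S_d=\frac1{2\pi}\int\frac{|\hat q|^2\,dk}{(\alpha+k^2)^m},
$$

and $\tilde F_d,\tilde S_d$ contain an extra factor $k^2$. The transforms are bounded, jointly continuous in $(k,\alpha)$, and positive at $k=0$. Substituting $k\to k/\sqrt m$ and using dominated convergence gives, locally uniformly in $\alpha$,

$$
F_d\sim\frac{\hat p(0)^2}{2\sqrt{\pi m}},\quad
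S_d\sim\frac{\hat q(0)^2\alpha^{1/2-m}}{2\sqrt{\pi m}},\quad
\frac{\tilde F_d}{F_d}\sim\frac1{2m},\quad
\frac{\tilde S_d}{S_d}\sim\frac{\alpha}{2m}.
$$

Hence $(\eta_+/\eta_-)^d\to\alpha/4$ and $\eta_\pm\to\alpha$.

(d) Put $\delta=1/\alpha$ and $p=\sqrt\alpha\,w$. Equation (4) becomes

$$
-w''+w=wq,\qquad q=(1-\delta\partial_x^2)^{-1}w^2 .
$$

At $\delta=0$ it has the solution $w=\sqrt2\,\mathrm{sech}\,x$, whose linearization is invertible on even functions. The operator $(1-\delta\partial_x^2)^{-1}:H^2\to L^2$ is norm continuous for $\delta\ge0$, so this solution continues to small $\delta$. Along the branch $q>0$, and $w$ remains the lowest eigenfunction of $-\partial_x^2-q$, so $w>0$. By uniqueness the branch is our pulse. Thus $w\to\sqrt2\,\mathrm{sech}\,x$ and $q\to2\,\mathrm{sech}^2x$ in $H^2$.

With $J_m=\langle\mathrm{sech},G_1^m\,\mathrm{sech}\rangle$, it follows for $m\ge1$ that

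$$
\frac{F_d}{\alpha}\to2J_m,\quad \frac{\tilde F_d}{\alpha}\to2(J_{m-1}-J_m),\quad
\alpha^mS_d\to\frac{16}3,\quad \alpha^m\tilde S_d\to\frac{64}{15}.
$$

Consequently

$$
(\eta_-/\alpha)^d\to\tfrac{15}{16}(J_{m-1}-J_m),\qquad (\eta_+/\alpha)^d\to\tfrac3{16}J_m ,
$$

and the limiting window is open exactly when $J_{m-1}/J_m<6/5$.

The autocorrelation of $\mathrm{sech}$ is $2x/\sinh x$. The kernels of $G_1$ and $G_1^2$ are $e^{-|x|}/2$ and $(1+|x|)e^{-|x|}/4$. Expanding $e^{-x}/\sinh x=2\sum_{k\ge1}e^{-2kx}$ for $x>0$ gives

$$
J_0=2,\qquad J_1=\zeta(2),\qquad J_2=\tfrac12[\zeta(2)+\zeta(3)].
$$

So $J_0/J_1=12/\pi^2>6/5$, whereas $J_1/J_2<6/5$ because $2\zeta(2)<3\zeta(3)$. By the Cauchy–Schwarz inequality, $J_{m-1}/J_m$ is nonincreasing in $m$. This proves the claim for all $d\ge3$, and $m=2$ gives (12). ∎

Proposition 1 and the two theorems combine into the main result. Each statement refers to a fixed configuration at sufficiently weak coupling.

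**Corollary.**

*(i) Every soliton with $N\ge2$ is unstable if $\alpha\le4$, or if $\eta\le2/3$, or if it has an in-phase bond or a bond of length one.*

*(ii) Let $\alpha>4$ and $b_2\ge b_1/4$. For every large $d$ there is an open interval of $c_v/c_u$ in which the twisted soliton of length $d$ is spectrally stable. So is the alternating chain of any number $N$ of pulses with spacing $d$.*

*(iii) With equal couplings $c_u=c_v$, spectrally stable twisted solitons exist for every $g_1/g_2>4$, on open intervals of $\beta/b_1$ near $-1$.*

*Proof.* Part (i) follows from Theorem 1(a) and Theorem 2(a,b), since $\eta_->2/3$ when $\alpha>4$. Part (ii) follows from Proposition 1, Theorem 1(b) and Theorem 2(c).

In (iii) we have $\eta=\sigma>4$. Take a small closed interval of $\alpha$ around $\sigma$, contained in $(4,\infty)$. For large $d$ the window is open throughout this interval. Its midpoint is continuous in $\alpha$ and converges uniformly to $\alpha$, so it equals $\sigma$ at some point of the interval. There $b_2/b_1=\alpha/\sigma$ is close to 1, and Proposition 1 applies. ∎

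For a concrete case, note that $\eta/\alpha=c_vb_1/(c_ub_2)$. Equal couplings and $\beta=-0.4\,b_1$ give $\eta/\alpha=0.625$, which lies inside the window (12). The twisted soliton with FF pattern $(+,0,0,-)$ is then spectrally stable once $g_1/g_2$ is large enough and the coupling is weak.

At phase matching $\alpha=2g_1/g_2$, so stable twisted solitons exist for suitable coupling ratios if and only if $g_1/g_2>2$. In any fixed array, $\varepsilon\to0$ and $\alpha\to2g_1/g_2$ as $b_1\to\infty$. If $\eta$ lies in an open window at this value of $\alpha$, the corresponding twisted solitons are stable at all sufficiently high energies, whatever the mismatch.

The parameters of Ref. [6] are $g_1/g_2=1/2$ and $c_u=c_v$, so $\eta=1/2$. By part (i), none of the multi-pulse solitons is stable there at weak coupling, for any mismatch or separation. At $\beta=0$ one has $\alpha=1$ and $p=q$. The even soliton then has exactly one growing mode, which is even in time. The adjacent twisted soliton has $T_1=-\frac34\|p'\|^2$, and so has a growing mode that is odd in time. These two symmetries agree with the decay scenarios reported in Ref. [6], namely energy transfer to one waveguide and splitting in time.

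## IV. Conclusion

The stability of weakly coupled multi-pulse solitons in quadratic arrays is decided by the VK slope of a single pulse and by two numbers for each bond. This criterion proves the stability of odd solitons for $\beta\ge-7b_1/4$, and the instability of even and adjacent twisted solitons for all material parameters. It also shows that temporal dispersion does not rule out stable twisted solitons. When the single pulse satisfies the VK condition, they exist for suitable separations and coupling ratios exactly when $g_1(2b_1+\beta)>4g_2b_1$ is read in absolute values, that is, when $\alpha>4$. The effect needs both colors: without the SH terms in (7), $P_j$ and $T_j$ would have the same sign.

The results have three limits. The admissible size of $\varepsilon$ is not estimated. For multi-pulse solitons the stability proved is spectral, not nonlinear. Finally, the window for $d=2$ is closed for $\alpha\le4$ and for large $\alpha$, but we have not evaluated condition (11) for it in between.
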